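\documentclass[12pt,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Ms}{M_{\text{stg}}}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\begin{document}

\title{Absence of replica symmetry breaking and persistence of N\'eel order in a strongly diluted antiferromagnet in a field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two theorems are proved for the three-dimensional site-diluted Ising antiferromagnet in a uniform field, a model for which simulations have suggested a spin-glass ground state at strong dilution. First, at every concentration $0<p<1$, every nonzero field and every positive temperature, the thermal variance of the replica overlap is $O(L^{-3/2})$. Except possibly at the saturation field, it tends to zero uniformly down to and including $T=0$. Second, N\'eel order survives in a weak field at low temperature for every $p$ above the slab percolation threshold, and the order parameter approaches its largest possible value. This range contains $p=0.5$. For the nearest-neighbor model it is the entire supercritical range.
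\end{abstract}

\maketitle

\section{Introduction}

A diluted Ising antiferromagnet in a uniform field (DAFF) is the standard experimental realization of the random-field problem of Imry and Ma \cite{IM}. Its relation to the random-field Ising model (RFIM) \cite{FA} is not an exact mapping, so theorems on the RFIM do not transfer to it. The difference is greatest at strong dilution, where the exchange disorder is large however weak the field is.

Long-range order in the three-dimensional RFIM was proved by Imbrie and by Bricmont and Kupiainen \cite{BK}. Ding and Zhuang \cite{DZ} found a Peierls argument for it, which Ding, Liu and Xia \cite{DLX} extended to all temperatures below the critical point. For the undiluted antiferromagnet in a field, order was proved by Dobrushin \cite{Dob} at low temperature and by Jiang and Lang \cite{JL} up to the N\'eel point. Chen, Zhou, Liu and Zhou \cite{CZLZ} generalized the Ding--Zhuang argument to phases related by other symmetries, including translations. Their theorem requires weak disorder.

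Concerning glassy order, Krzakala, Ricci-Tersenghi and Zdeborov\'a \cite{KRZ} bounded the spin-glass susceptibility of a ferromagnet in arbitrary fields by its ordinary susceptibility. This applies to the DAFF after reversing one sublattice, but it gives no bound on the latter susceptibility. Chatterjee \cite{Cha} excluded replica symmetry breaking in the Gaussian RFIM at almost all parameters. Itoi and Utsunomiya \cite{IU} treated general disorder, including dilution, for almost every value of the field conjugate to the order parameter. For the DAFF that field is the staggered one and equals zero, so their theorem does not apply.

Prudnikov, Vakilov and Filikanov \cite{PVF}, continuing \cite{PB}, simulated a DAFF with a ferromagnetic second-neighbor coupling. They found antiferromagnetic order at spin concentration $p=0.9$. At $p=0.5$ and field $h=2$ they inferred a mixed phase with a spin-glass ground state, and they attributed the change to strong structural disorder.

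In this work we treat that model analytically. Theorem~\ref{t1} shows that the overlap distribution of a typical sample collapses to a single point at every dilution. This holds in particular in the ground state at $p=0.5$, $h=2$. Theorem~\ref{t2} shows that strong dilution is compatible with antiferromagnetic order in a weak field. To our knowledge, neither statement has been proved before.

\section{Model}

Let $\TT=(\mathbb Z/L\mathbb Z)^3$ with $L\ge8$ even. Distances and diameters refer to the maximum norm, $\Lambda_r(x)$ is the cube of radius $r$ about $x$, and $\mathbf e=(1,0,0)$. The occupation numbers $\omega_x\in\{0,1\}$ are independent with mean $p\in(0,1)$. The Hamiltonian is
\begin{equation}
\mathcal H=\sum_{\rm nn}\omega_x\omega_y\sigma_x\sigma_y-\kappa\sum_{\rm nnn}\omega_x\omega_y\sigma_x\sigma_y+h\sum_x\omega_x\sigma_x ,
\end{equation}
where $\sigma_x=\pm1$, $\kappa\ge0$, and each pair of nearest (nn) or next-nearest (nnn) neighbors is counted once. The model of \cite{PVF} has $\kappa=1/2$, and the usual DAFF has $\kappa=0$. Vacant sites carry free spins. We write $\av{\cdot}$ for the Gibbs average at temperature $T=1/\beta$, $\av{\cdot\,;\cdot}$ and $\Var$ for the Gibbs covariance and variance, and $[\cdot]$ for the average over $\omega$. At $T=0$ the Gibbs measure is its limit as $T\to0$, the uniform measure on ground states.

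Put $\epsilon_x=1$ on even sites, $\epsilon_x=-1$ on odd sites, and $\tau_x=-\epsilon_x\sigma_x$. After dropping a term independent of the spins, the Hamiltonian becomes
\begin{equation}\label{H}
H(\tau;\omega)=E(\tau;\omega)-h\sum_x\epsilon_x\omega_x\tau_x,\qquad
E=2\sum_{\{x,y\}}K_{xy}\,\omega_x\omega_y\mathbf 1_{\tau_x\ne\tau_y},
\end{equation}
with $K_{xy}=1$ for nn pairs, $\kappa$ for nnn pairs and $0$ otherwise. Let $K_*$ be the smallest positive coupling. A \emph{bond} is a pair of occupied sites with $K_{xy}>0$, and it is \emph{broken} if $\tau_x\neq\tau_y$. Clusters and occupied paths are defined by bonds. An \emph{edge} is any nn pair, occupied or not.

The staggered magnetization and the overlap of two independent replicas are
\begin{equation}
\Ms=\frac1{pL^3}\sum_x\omega_x\tau_x,\qquad q=\frac1{pL^3}\sum_x\omega_x\sigma^{(1)}_x\sigma^{(2)}_x .
\end{equation}
Since (\ref{H}) is ferromagnetic, the FKG inequality \cite{FKG} holds. Increasing functions of $\tau$ are positively correlated, and their averages increase with the local fields and the boundary spins. In particular $G_{xz}=\av{\tau_x;\tau_z}\in[0,1]$. As in \cite{KRZ,Cha}, the inequality $\av{\tau_x\tau_z}^2-\av{\tau_x}^2\av{\tau_z}^2\le2G_{xz}$ gives
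\begin{equation}\label{var}
\Var q\le2\Var\Ms\le\frac{2}{p^2L^6}\sum_{x,z}G_{xz}.
\end{equation}

Let $\theta(p)$ be the probability that a given site of $\mathbb Z^3$ belongs to an infinite cluster, and let $p_c$ be the percolation threshold. The \emph{slab threshold} $p_s$ is the infimum of those $p$ for which the following holds.
\begin{quote}
(S) There are $w$ and $a_0>0$ such that, for all large $n$, any two sites of $[-n,n]^2\times[1,w]$ are joined by an occupied path inside this set with probability at least $a_0$.
\end{quote}
For site percolation on the simple cubic lattice, (S) holds for all $p$ above the threshold $p_c^{\rm sc}$. This is the Grimmett--Marstrand theorem in its finite-volume form \cite{GM}. Moreover $p_c^{\rm sc}<1/2$ \cite{CR}; numerically it is about $0.31$. Adding bonds preserves (S), so
\begin{equation}\label{ps}
p_s=p_c\quad(\kappa=0),\qquad p_s\le p_c^{\rm sc}<1/2\quad(\kappa\ge0).
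\end{equation}

\section{Method of impurity rearrangement}

An impurity changes fields and couplings together. Hence no disorder variable acts monotonically on the spins, and none can be reversed like a random field. We replace these operations by three rearrangements of the impurities: attaching a pendant spin, filling part of one sublattice, and shifting a region by one lattice step.

The positive constants $C,c$ may change from line to line and depend on $p$ and $\kappa$. In Lemmas~\ref{leaf} and \ref{pin} and in Theorem~\ref{t1} they may also depend on $h$ and on an upper bound $T_1$ for the temperature.

Fix a site $z$ and put $g(\omega)=\av{\tau_z}$. For a cube $\Lambda$, let $g_\Lambda$ be the conditional average of $g$ given $\omega|_\Lambda$, and let $\osc_\Lambda=\max g_\Lambda-\min g_\Lambda$. The first lemma takes the place of the Gaussian orthogonal expansion in \cite{Cha}.

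\begin{lemma}\label{bessel}
The sum of $\osc_\Lambda^2$ over all $L^3$ cubes of side $R<L$ is at most $e^{CR^3}$.
\end{lemma}

\pf Each value of $\omega|_\Lambda$ has probability at least $\pi=\min(p,1-p)^{R^3}$. Hence $[(g_\Lambda-[g])^2]\ge\pi\,\osc_\Lambda^2/2$. For disjoint cubes, the functions $g_\Lambda-[g]$ are projections of $g$ onto mutually orthogonal subspaces, so their mean squares sum to at most $[g^2]\le1$. The cubes can be divided into at most $(2R)^3$ families of disjoint cubes.\eop

\begin{lemma}\label{leaf}
Let $h>0$, $0<T\le T_1$, $|x-z|>3$ and $\Lambda=\Lambda_2(x)$. Then $[G_{xz}]\le e^{C/T}\osc_\Lambda$.
\end{lemma}

\pf Fix $\omega$ outside $\Lambda$. Let $D$ be the set of occupied sites outside $\Lambda$ with a positive coupling to some site of $\Lambda$, and let $b=\tau|_D$. The function $\varphi(b)=\av{\tau_z\,|\,b}$ is increasing and does not depend on $\omega|_\Lambda$. Put $I=\varphi(+)-\varphi(-)$, with $I=0$ if $D$ is empty. By the Markov property, for every $\omega|_\Lambda$,
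\begin{equation}\label{up}
G_{xz}=\av{\tau_x;\varphi(b)}\le I.
\end{equation}

Let $\xi^0$ be the pattern in $\Lambda$ whose occupied sites are $y=x+\mathbf e$ and all sites at distance $2$ from $x$. Let $\xi^1$ be the same pattern with $x$ also occupied. Until the last step, Gibbs averages refer to $\xi^0$.

For nonempty $D$, the function $\sum_{w\in D}\tau_w-2\cdot\mathbf 1_{b\equiv+}$ is increasing. Therefore
\begin{equation}
\sum_{w\in D}G_{wz}\ge2\av{\mathbf 1_{b\equiv+};\varphi}\ge2\av{\mathbf 1_{b\equiv+}}\av{\mathbf 1_{b\equiv-}}\,I\ge e^{-C/T}I,
\end{equation}
where the last step uses the boundedness of $|D|$ and of the local fields.

For a bond $uw$ with $u\ne z$, summation over $\tau_u$ gives
\[
G_{uz}=\Big\langle\tanh\beta\Big(h\epsilon_u+\sum_vK_{uv}\omega_v\tau_v\Big);\tau_z\Big\rangle .
\]
The hyperbolic tangent remains increasing after subtraction of $\gamma\tau_w$, where $\gamma=\beta K_*/\cosh^2\beta(h+6+12\kappa)\ge e^{-C/T}$. Thus $G_{uz}\ge\gamma G_{wz}$. Every $w\in D$ is joined to $y$ by an occupied path of bounded length in $\Lambda_3(x)$, so $G_{yz}\ge e^{-C/T}I$.

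In $\xi^1$ the site $x$ is bonded only to $y$. Summation over $\tau_x$ multiplies the Gibbs weight by $\cosh\beta(\tau_y+h\epsilon_x)\propto1+t\epsilon_x\tau_y$, where $t=\tanh\beta\,\tanh\beta h$. Consequently
\begin{equation}
\epsilon_x\big(g(\xi^1)-g(\xi^0)\big)=\frac{t\,G_{yz}}{1+t\epsilon_x\av{\tau_y}}\ge e^{-C/T}I .
\end{equation}
Averaging over the exterior of $\Lambda$ gives $\osc_\Lambda\ge e^{-C/T}[I]$. Now use (\ref{up}).\eop

This bound degenerates as $T\to0$. At low temperature we instead add spins on one sublattice so as to pin almost all spins of a cube.

\begin{lemma}\label{pin}
Let $0<h<6$ and $T>0$. Let $\Lambda\not\ni z$ be a cube of side $R$, $2\le R\le L/2$, and put $u=(1+e^{-2\beta/R})^{R^3}-1$. Then
\[
R^{-3}\sum_{x\in\Lambda}[G_{xz}]\le2\,\osc_\Lambda+4u+CR^{-1}\log R .
\]
\end{lemma}

\pf Let $\Lambda'$ consist of all even sites and all occupied odd sites of $\Lambda$. Put $\bar\omega=\omega$ in $\Lambda$ and $\bar\omega=1$ outside. Let $U\subset\Lambda'$ minimize
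\begin{equation}
\Psi(U)=\sum_{x\in U,\ y\notin U}K_{xy}\bar\omega_y-h\sum_{x\in U}\epsilon_x+\frac{|U|}R ,
\end{equation}
with ties broken by a fixed rule. The set $U$ depends only on $\omega|_\Lambda$. Let $\omega^+$ be obtained from $\omega$ by occupying all of $U$.

\emph{The spins of $U$ are pinned in $\omega^+$.} Suppose that $V$ is the set of minus spins in $U$. Reversing them lowers $H(\cdot\,;\omega^+)$ by at least
\[
2\sum_{x\in V}\Big(h\epsilon_x+\sum_{y\in U\setminus V}K_{xy}-\sum_{y\notin U}K_{xy}\bar\omega_y\Big)
\ge2\big(\Psi(U\setminus V)-\Psi(U)\big)+\frac{2|V|}R\ge\frac{2|V|}R .
\]
Summing over $V\neq\emptyset$ shows that $\tau|_U\equiv+$ with Gibbs probability at least $1-u$. On this event the added spins exert nonnegative fields on all others. So, for each $x\in U$, FKG gives
\[
g(\omega^+)+2u\ge\av{\tau_z\,|\,\tau|_U\equiv+}_\omega\ge\av{\tau_z\,|\,\tau_x=+}_\omega\ge g(\omega)+\tfrac12G_{xz}.
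\]
The change from $\omega$ to $\omega^+$ does not depend on the exterior of $\Lambda$, so $[g(\omega^+)-g(\omega)]\le\osc_\Lambda$. With the maximum over an empty set read as zero, we get
\begin{equation}\label{maxU}
\Big[\max_{x\in U}G_{xz}\Big]\le2\,\osc_\Lambda+4u .
\end{equation}

\emph{The remainder $X=\Lambda'\setminus U$ is small.} Let $X_{\rm e}$ and $X_{\rm o}$ be its even and odd parts. Let $n_0$ count the edges inside $X$, $n_1$ the edges from $X_{\rm o}$ to $\Lambda\setminus X$, and $n_2$ the edges from $X_{\rm e}$ to $\Lambda\setminus X$. Each edge counted by $n_1$ joins an occupied site to a site of $U$. Therefore $\Psi(U)\le\Psi(\Lambda')$ implies
\[
n_1+h(|X_{\rm e}|-|X_{\rm o}|)\le CR^2 .
\]
Since $6|X_{\rm e}|\ge n_0+n_2$ and $6|X_{\rm o}|\le n_0+n_1+6R^2$, it follows that
\begin{equation}
(1-h/6)\,n_1+(h/6)\,n_2\le CR^2 .
\end{equation}
So $X$ consists of at most $CR^2$ maximal segments parallel to $\mathbf e$. Those shorter than $\ell$ contain at most $C\ell R^2$ sites. No segment contains a vacant odd site, so a given site lies in a segment of length at least $\ell$ with probability at most $\ell p^{\lfloor\ell/2\rfloor}$. Taking $\ell=\lceil C\log R\rceil$ gives $[|X|]\le CR^2\log R$. Together with (\ref{maxU}) and $G_{xz}=0$ for vacant $x$, this proves the lemma.\eop

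We now prepare a Peierls argument. In the rest of this section $p>p_s$, $|h|\le1$, $T>0$, and $L$ is a power of $2$ that is large compared with all auxiliary scales. Call a site $x$ \emph{$r$-good} if $\omega|_{\Lambda_{6r}(x)}$ has exactly one cluster of diameter at least $r$ and this cluster meets $\Lambda_r(x)$. Otherwise call it \emph{$r$-bad}, and let $\rho_r$ be the probability of this. The next lemma is standard \cite{GM}; we include the argument because our graph may have nnn bonds.

\begin{lemma}\label{good}
$\rho_r\to0$ as $r\to\infty$.
\end{lemma}

\pf Call a layer the part of $\Lambda_{6r}(x)$ between two parallel lattice planes at distance $r$. Fix two sites on its bottom plane and reveal the layer in successive slabs of width $w$. If the clusters of both sites have reached the current level, (S) joins them in the next slab with probability at least $a_0$. So, except with probability $Cr^5(1-a_0)^{\lfloor r/w\rfloor}$, no layer is crossed by two distinct clusters.

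By (S) and the independence of disjoint slabs, with probability tending to one there is for each axis a slab perpendicular to it in which opposite corners are joined. Any two of these three paths cross a common layer. Hence they lie in one cluster, which crosses every layer and is therefore the only cluster of diameter at least $r$. In the same way, with probability tending to one some slab joins $\Lambda_r(x)$ to the boundary of $\Lambda_{6r}(x)$.\eop

A site is \emph{$r$-large} if it belongs to a cluster of diameter at least $r$. Each remaining cluster and each vacant site is called a \emph{piece}, and we mark one site in each piece. Define $S_r\tau$ to equal $\tau$ on large sites. On each piece, let $S_r\tau$ equal the value of $\tau$ at the large site nearest to the mark (with a fixed rule for ties, and $+$ if no site is large). This map has two properties.
\begin{itemize}
\item[(P1)] Every broken bond of $S_r\tau$ is a broken bond of $\tau$.
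\item[(P2)] If $x$ is $r$-good and $S_r\tau$ is not constant on $\Lambda_r(x)$, then $\Lambda_{6r}(x)$ contains a broken bond of $S_r\tau$.
\end{itemize}
The first is clear. For the second, all values of $S_r\tau$ on $\Lambda_r(x)$ are taken from large sites of $\Lambda_{5r}(x)$, and these sites are connected to one another inside $\Lambda_{6r}(x)$.

Fix a scale $r\ge2$ that is a power of $2$; constants depending on it are written $C_r$. Split any set of edges into \emph{components} by linking edges at distance at most $20r$. For $A\subset\TT$, let $\partial A$ be the set of edges with exactly one endpoint in $A$. A bond \emph{leaves} $A$ if it has exactly one endpoint in $A$. Let $\cA_x$ be the family of sets $A$ with $\partial A\ne\emptyset$ such that every component $\Gamma$ of $\partial A$ satisfies ${\rm dist}(x,\Gamma)\le2\,{\rm diam}\,\Gamma$.

\begin{lemma}\label{contour}
If $x,y$ are $r$-large and $\tau_x\ne\tau_y$, there is $A\in\cA_x\cup\cA_y$ such that

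(i) every bond leaving $A$ is broken in $\tau$;

(ii) if $u$ is $r$-good and $\Lambda_r(u)$ contains an edge of $\partial A$, then some bond in $\Lambda_{6r}(u)$ leaves $A$.
\end{lemma}

\pf Let $D$ be the set of edges across which $S_r\tau$ changes sign. Every unit square contains an even number of edges from each component $\Gamma$ of $D$. Hence the parity of the number of edges of $\Gamma$ on a closed lattice path depends only on the winding numbers of the path. Call a set of edges trivial if this parity is always even; equivalently, it has the form $\partial A$. A component of diameter less than $L/4$ is trivial, because it is avoided by a loop along each axis. Since $D$ is trivial, so is the union of its nontrivial components.

A path from $x$ to $y$ contains an odd number of edges of $D$. So some set $A$ separates $x$ from $y$, where $\partial A$ is either one trivial component or the union of the nontrivial ones. If all components of $\partial A$ have diameter at least $L/4$, then $A\in\cA_x$. Otherwise $\partial A$ lies in a cube of the same diameter whose complement is connected. This cube must contain $x$ or $y$, so $A\in\cA_x\cup\cA_y$.

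Take two sites at distance $1$ from each other and within $8r$ of $\partial A$. A shortest lattice path between them meets $D$ only in $\partial A$. Thus $S_r\tau$ differs at these sites if and only if $A$ separates them. Now (i) follows from (P1), and (ii) from (P2).\eop

We shall count contours as follows. The number of $j$-tuples of lattice points that can be visited in order by a walk of length $t$ from a given point is at most
\begin{equation}\label{count}
2^{3j}\binom{3t+3j}{3j}\le\big(2e(1+t/j)\big)^{3j},
\end{equation}
because the increments form a vector in $\mathbb Z^{3j}$ of $\ell^1$-norm at most $3t$. If $A\in\cA_x$ and $|\partial A|=n$, a walk from $x$ of length $Crn$ visits all endpoints of $\partial A$: it goes to each component, traverses a spanning tree and returns. In particular there are at most $e^{C_rn}$ such sets $A$.

Let $F(\omega)=T\log\sum_\tau e^{-\beta H(\tau;\omega)}$. Let $H_A$ and $F_A$ be the same quantities with the field in (\ref{H}) reversed on $A$. Global spin reversal gives $F_\TT=F$. Following \cite{DZ}, we must show that $F_A-F$ is small compared with $|\partial A|$. In the RFIM, $F_A$ and $F$ have the same distribution. Here that symmetry is missing. Shifting the impurities in $A$ by $\mathbf e$, in the spirit of \cite{Dob}, undoes the field reversal, but it also rewires the bonds along $\partial A$. The crude bound on the cost of rewiring exceeds the whole Peierls gain. We reduce this cost by choosing where to cut, as in the minimal-section argument of \cite{Bod}.

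Let $\omega'$ be an independent copy of $\omega$. For $B\subset\TT$ define
\begin{equation}
\omega^B_x=\begin{cases}\omega_x,&x\notin B,\\ \omega_{x-\mathbf e},&x\in B,\ x-\mathbf e\in B,\\ \omega'_x,&x\in B,\ x-\mathbf e\notin B.\end{cases}
\end{equation}
No variable is used twice, so $\omega^B$ has the law of $\omega$. Also $F(\omega^\emptyset)=F(\omega^\TT)=F(\omega)$.

\begin{lemma}\label{seam}
Let $s\ge2$, and partition $\TT$ into cubes of side $R\ge10s$, a power of $2$. Let $B$ be a union of such cubes with $f\ge1$ boundary faces. Let $W$ be the union of the cubes within distance $3R$ of $\partial B$, and let $N_s(B)$ be the number of $s$-bad sites in $W$. Then
\[
F_B(\omega)\le\max_{v\in\{0,\dots,R-1\}^3}F(\omega^{B+v})+C\Big((T+|h|)R^3f+s^3Rf+\frac{N_s(B)}R\Big).
\]
\end{lemma}

\pf We transform each configuration $\tau$ in three steps.

First, let $\tau^1$ minimize $E(\cdot\,;\omega)$ among the configurations equal to $\tau$ outside $W$. Comparison with the configuration made constant on one cube shows that at most $CR^2$ broken bonds of $\tau^1$ meet each cube of $W$. So at most $CR^2f$ broken bonds meet $W$.

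Second, obtain $\tau^2$ by replacing $\tau^1$ with $S_s\tau^1$ on every piece (at scale $s$) that meets $W$. Then $E(\tau^2;\omega)\le E(\tau;\omega)$. Moreover $\tau^2=\tau$ outside the $s$-neighborhood $W'$ of $W$, and $|W'|\le CR^3f$.

Let $\Sigma_v$ be the set of $x$ such that $\Lambda_2(x)$ meets both $B+v$ and its complement. For such $x$ we have $\Lambda_{6s}(x)\subset W$. Call $x\in\bigcup_v\Sigma_v$ rough if $\tau^2$ is not constant on $\Lambda_2(x)$. By (P1) and (P2), there are at most $N_s(B)+Cs^3R^2f$ rough sites. If $x\in\Sigma_v$, some coordinate of $x-v$ is within $3$ of a multiple of $R$. So each $x$ belongs to $\Sigma_v$ for at most $CR^2$ of the $R^3$ vectors $v$. We can therefore choose $v=v(\tau)$ such that the number of rough sites in $\Sigma_v$ is at most
\[
\Delta=C\big(N_s(B)/R+s^3Rf\big).
\]

Third, put $\tau^3_x=\tau^2_{x-\mathbf e}$ on $B+v$ and $\tau^3_x=\tau^2_x$ elsewhere. Consider the contribution of a pair $\{x,y\}$ to $E(\tau^3;\omega^{B+v})$. If $x\notin\Sigma_v$, it equals the contribution to $E(\tau^2;\omega)$ of the same pair (outside $B+v$) or of the pair shifted by $-\mathbf e$ (inside $B+v$). This correspondence is injective. If $x\in\Sigma_v$ is not rough, the contribution is zero. Hence
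\[
E(\tau^3;\omega^{B+v})\le E(\tau;\omega)+C\Delta .
\]
Since $\epsilon_x=-\epsilon_{x-\mathbf e}$ and $B\triangle(B+v)\subset W$, the field terms of $H(\tau^3;\omega^{B+v})$ and $H_B(\tau;\omega)$ agree except for $CR^3f$ summands. Therefore
\[
H(\tau^3;\omega^{B+v})\le H_B(\tau;\omega)+C\Delta+C|h|R^3f .
\]
The pair $(v,\tau^3)$ determines $\tau$ outside $W'$, so it has at most $2^{CR^3f}$ preimages. Summing the Boltzmann weights over $\tau$ proves the lemma.\eop

\begin{lemma}\label{free}
For fixed $r$ and any $\alpha,\delta>0$ there are $h_0,T_0,L_0>0$ with the following property. If $|h|\le h_0$, $0<T\le T_0$, $L\ge L_0$ and $x\in\TT$, then with probability at least $1-\delta$,
\[
F_A-F\le\alpha|\partial A|\qquad\text{for all }A\in\cA_x .
\]
\end{lemma}

\pf We use the coarse-graining of Fisher, Fr\"ohlich and Spencer \cite{FFS}. We also use McDiarmid's inequality \cite{McD}: if changing any one of $m$ independent variables changes a function by at most $d$, then the function deviates from its mean by more than $\lambda$ with probability at most $2e^{-2\lambda^2/(md^2)}$.

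Let $A\in\cA_x$ and $n=|\partial A|$. For $2\le2^k\le L$, let $A_k$ be the union of the dyadic cubes of side $2^k$ that are at least half covered by $A$. Let $Q$ be one such cube or the union of two adjacent ones. The discrete Poincar\'e inequality bounds $\min(|Q\cap A|,|Q\setminus A|)$ by $C2^k$ times the number of edges of $\partial A$ in $Q$. In particular, the two cubes adjoining a boundary face of $A_k$ contain at least $c4^k$ such edges. So, if $f_k$ is the number of boundary faces,
\begin{equation}\label{cg}
|A\triangle A_k|\le C2^kn,\qquad f_k\le C_0n4^{-k}.
\end{equation}
If $4^k>C_0n$ or $2^k=L$, then $A_k$ is $\emptyset$ or $\TT$. Otherwise, specify each face by a direction and an endpoint of $\partial A$ in an adjoining cube. By (\ref{count}) with $j=\lfloor C_0n4^{-k}\rfloor$ and $t=Crn$, the number of possible sets $A_k$ for given $n$ is at most
\begin{equation}\label{ent}
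\exp(C_rkn4^{-k}).
\end{equation}

Fix $\alpha'>0$. We choose $s$, then $R=2^{k_0}$, and put $B=A_{k_0}$.

\emph{Bad sites.} By (\ref{cg}), the set $W$ of Lemma~\ref{seam} has at most $CRn$ sites. By Lemma~\ref{good} we can fix $s$, independently of $R$, so that $[N_s(B)]\le\alpha'Rn$. The number $N_s(B)$ depends on at most $CRn$ variables, each of which changes it by at most $Cs^3$. So it exceeds $2\alpha'Rn$ with probability at most $2\exp(-c\alpha'^2s^{-6}Rn)$. Multiply by (\ref{ent}) and sum over $n$. With probability tending to one as $R\to\infty$, we obtain
\begin{equation}\label{bad}
N_s(B)\le2\alpha'Rn\qquad\text{for all }A\in\cA_x .
\end{equation}

\emph{Large scales.} For any $B_1,B_2\subset\TT$, the arrays $\omega^{B_1}$ and $\omega^{B_2}$ use the same variables outside a set of at most $2|B_1\triangle B_2|$ sites. Given these common entries, both arrays have the same product law on that set. Changing one occupation number changes $F$ by at most $C$, uniformly in $T$. Applying McDiarmid's inequality to each array gives
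\begin{equation}
\mathbb P\big(|F(\omega^{B_1})-F(\omega^{B_2})|>\lambda\big)\le4\exp\big(-c\lambda^2/|B_1\triangle B_2|\big).
\end{equation}
Take $B_1=A_k+v$, $B_2=A_{k+1}+v$ and $\lambda=2^{-k/4}n$. By (\ref{cg}) and (\ref{ent}), the probability that one of these increments with $k\ge k_0$ exceeds its $\lambda$ is at most
\[
\sum_{n\ge R^2/C_0}\ \sum_{k\ge k_0,\ 4^k\le C_0n}4R^3\exp\big(C_rkn4^{-k}-cn2^{-3k/2}\big).
\]
For large $k_0$ the exponent is at most $-\frac c2n2^{-3k/2}\le-c'n^{1/4}$. Also $R^3\le(C_0n)^{3/2}$. So the sum tends to zero as $R\to\infty$. Outside this event, adding the increments gives
\begin{equation}\label{chain}
\max_vF(\omega^{B+v})-F(\omega)\le CR^{-1/4}n\qquad\text{for all }A\in\cA_x .
\end{equation}

\emph{Small scales.} By (\ref{cg}), $F_A-F_B\le C|h|Rn$. If $B$ is $\emptyset$ or $\TT$, then $F_B=F$. Otherwise we use Lemma~\ref{seam} with (\ref{cg}), (\ref{bad}) and (\ref{chain}). In both cases
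\[
F_A-F\le C\big(\alpha'+s^3/R+R^{-1/4}+(T+|h|)R\big)\,n .
\]
Choose $\alpha'$ small, then $s$ as above, then $R$ large, and finally $h_0$ and $T_0$ small.\eop

No step required the vacancies to be rare. Below the scale $R$ we used only the weakness of the field, and above it only the decay of the Imry--Ma fluctuations with the scale.

\section{Results and discussion}

We begin with the question of spin-glass order.

\begin{theorem}\label{t1}
Let $0<p<1$, $\kappa\ge0$, $h\ne0$ and $T_1<\infty$. There is a constant $C$ such that the following holds for all even $L\ge8$.

(a) For $0<T\le T_1$ and every site $z$,
\[
\sum_x[G_{xz}]^2\le e^{C/T},\qquad [\Var q]\le2[\Var\Ms]\le e^{C/T}L^{-3/2}.
\]

(b) If $|h|\ne6$, then for all $0\le T\le T_1$,
\[
[\Var q]\le2[\Var\Ms]\le C(\log L)^{-1/4}.
\]
\end{theorem}

\pf By spin reversal we may assume $h>0$. Lemmas~\ref{bessel} and \ref{leaf} give the first bound in (a), since the sites with $|x-z|\le3$ contribute at most $7^3$. The second follows from (\ref{var}) and the Cauchy--Schwarz inequality.

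For (b) we may assume that $L$ is large. If $\beta\le c\log L$ with $c$ small, (a) gives the bound $L^{-1}$. Let $c\log L<\beta<\infty$.

If $h<6$, average Lemma~\ref{pin} over all positions of $\Lambda$ and use Lemma~\ref{bessel}:
\[
L^{-3}\sum_x[G_{xz}]\le e^{CR^3}L^{-3/2}+4u+CR^{-1}\log R+R^3L^{-3}.
\]
The last term accounts for the cubes containing $z$. Take $R=\lfloor c'(\log L)^{1/3}\rfloor$ with $c'$ small. Then the first term is at most $L^{-1}$ and $u\le2R^3e^{-2\beta/R}=O(1/R)$. So the right side is at most $C(\log L)^{-1/4}$, and (\ref{var}) applies.

If $h>6$, condition on the spins of one sublattice. The variables $\epsilon_x\tau_x$ on the other form a ferromagnet in fields of at least $h-6$. By Griffiths' inequality, an occupied site has $\tau_x\ne\epsilon_x$ with probability at most $e^{-2\beta(h-6)}$. Thus $G_{xz}\le4e^{-2\beta(h-6)}$ for $x\ne z$, which suffices.

The bound is uniform in $T$, so it extends to $T=0$ at fixed $L$.\eop

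Theorem~\ref{t1} covers the parameters $\kappa=1/2$, $p=0.5$, $h=2$ of \cite{PVF}, with the limits $L\to\infty$ and $T\to0$ taken in any order. The overlap distribution of a typical large sample has a single peak, so there is no spin-glass ground state in the sense of replica symmetry breaking. A positive mean overlap, as measured in \cite{PVF}, is automatic in a field: isolated spins alone give $[\av q]\ge(1-p)^{18}\tanh^2\beta h$ at every temperature. The theorem does not exclude frozen domains or slow relaxation, and it does not assert that the peak has the same position in different samples.

Part (a) has no exceptional parameters, so it holds on transition lines as well. If $[G_{xz}]$ decays as $|x-z|^{-1-\eta}$ at a critical point with $T>0$ and $h\neq0$, then $\eta\ge1/2$. This is the Schwartz--Soffer bound \cite{SS}, derived there for Gaussian random fields and obtained here for the DAFF itself. The numerical value for the RFIM is $\eta\approx0.515$ \cite{FM}. If the two models share this exponent, the power $L^{-3/2}$ is close to optimal.

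We turn to antiferromagnetic order.

\begin{theorem}\label{t2}
Let $\kappa\ge0$, and let $L\to\infty$ through powers of $2$. For all $p$, $h$ and $T$,
\[
\limsup_L\,[\av{\Ms^2}]\le\big(\theta(p)/p\big)^2 .
\]
If $p_s<p<1$, then $\theta(p)>0$, and for every $\delta>0$ there are $h_0,T_0>0$ such that
\[
\liminf_L\,[\av{\Ms^2}]\ge\big(\theta(p)/p\big)^2-\delta\qquad\text{for }|h|\le h_0,\quad0\le T\le T_0 .
\]
\end{theorem}

\pf Fix $r$ and write $pL^3\Ms=Y+Y'$, where $Y$ is the sum of $\tau_x$ over the $r$-large sites. Different clusters are independent under the Gibbs measure, so $\Var Y'\le Cr^3L^3$. The contribution of $x$ to $\av{Y'}$ is bounded by $1$ and depends only on $\omega|_{\Lambda_r(x)}$. Its disorder average changes sign under $x\to x+\mathbf e$. Hence $[\av{Y'}]=0$ and $[\av{Y'^2}]\le Cr^3L^3$, so $Y'$ is negligible.

Let $\theta_r$ be the probability that a site is $r$-large; then $\theta_r\downarrow\theta$. Let $\mathcal D_{xy}$ be the event that $x$ and $y$ are $r$-large and $\tau_x\ne\tau_y$. Sites at distance more than $2r$ are large independently, so
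\begin{equation}\label{Y}
p^2[\av{\Ms^2}]=\theta_r^2-2L^{-6}\sum_{x,y}[\av{\mathbf 1_{\mathcal D_{xy}}}]+o(1).
\end{equation}
Letting $L\to\infty$ and then $r\to\infty$ proves the upper bound.

Now let $p>p_s$. Condition (S) gives $\theta\ge a_0>0$. Fix $x,y$, partition $\TT$ into cubes of side $r$, and call a cube good if its lowest corner is $r$-good. For $A\in\cA_x\cup\cA_y$, let $X(A)$ be the set of cubes containing an endpoint of $\partial A$, and let $j=|X(A)|$. Then $|\partial A|\le3r^3j$.

Distinct components of $\partial A$ meet distinct cubes. So, on the lattice of cubes, $X(A)$ is visited by a walk of length $Cj$ starting from the cube of $x$ or of $y$, with $C$ independent of $r$. By (\ref{count}) there are at most $C^j$ such sets of $j$ cubes. Sites at mutual distances greater than $12r$ are good independently. The probability that at least half of some $X(A)$ is bad is therefore at most
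\[
\sum_{j\ge1}C^j\,2^j\rho_r^{cj}.
\]
By Lemma~\ref{good} we can fix $r$ so that this is at most $\delta$. Outside this event, every $A$ with property (ii) of Lemma~\ref{contour} is left by at least $j/(2\cdot13^3)$ bonds. Breaking all of them costs at least $2\alpha|\partial A|$, where $\alpha=cr^{-3}$.

Apply Lemma~\ref{free} at $x$ and at $y$ with this $\alpha$. Altogether we have discarded impurity configurations of probability at most $3\delta$. Take any other configuration and any $A\in\cA_x\cup\cA_y$ with property (ii). If $\tau$ satisfies (i), reversing it on $A$ repairs all bonds leaving $A$ and breaks none. It also turns the field term of $H$ into that of $H_A$. So the Gibbs probability of (i) is at most
\[
\exp\big(-2\beta\alpha|\partial A|+\beta(F_A-F)\big)\le e^{-\beta\alpha|\partial A|}.
\]
By Lemma~\ref{contour}, after decreasing $T_0$ if necessary,
\[
[\av{\mathbf 1_{\mathcal D_{xy}}}]\le3\delta+2\sum_{n\ge1}e^{(C_r-\beta\alpha)n}\le4\delta .
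\]
This holds uniformly in $x$, $y$, large $L$ and $0<T\le T_0$, and hence also at $T=0$. Insert it in (\ref{Y}), use $\theta_r\ge\theta$, and rename $\delta$.\eop

By (\ref{ps}), Theorem~\ref{t2} covers both concentrations studied in \cite{PVF}. Thus at $p=0.5$ the ground state in a weak field is antiferromagnetic. Combining the two theorems for $0<|h|\le h_0$, we may replace $[\av{\Ms^2}]$ by $[\av{\Ms}^2]$. The impurities of a typical sample therefore select a definite sign of the N\'eel order.

For $\kappa=0$ the threshold is optimal, since order occurs for all $p>p_c$ and the upper bound excludes it for $p<p_c$. For $\kappa>0$, optimality amounts to $p_s=p_c$, the Grimmett--Marstrand theorem for the lattice with eighteen neighbors. We have not proved or used that equality. The constants $h_0$ and $T_0$ are not explicit, so Theorem~\ref{t2} does not decide whether the particular point $p=0.5$, $h=2$ is ordered.

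\section*{Conclusions}

In a nonzero field, the three-dimensional diluted Ising antiferromagnet shows no replica symmetry breaking at any dilution or positive temperature. Except possibly at $|h|=6$, the same holds in the ground state. In a weak field and at low temperature it has N\'eel order at every concentration above the slab threshold. As $h,T\to0$, the root-mean-square staggered magnetization tends to $\theta(p)/p$, the fraction of spins in the infinite cluster. A loss of order at $p=0.5$, as reported in \cite{PVF}, can therefore occur in the ground state only above a positive field, and at the simulated field the state is replica symmetric.

\begin{thebibliography}{99}
\bibitem{IM} Y. Imry and S.-K. Ma, Phys. Rev. Lett. \textbf{35}, 1399 (1975).
\bibitem{FA} S. Fishman and A. Aharony, J. Phys. C \textbf{12}, L729 (1979); J. Cardy, Phys. Rev. B \textbf{29}, 505 (1984).
\bibitem{BK} J. Z. Imbrie, Commun. Math. Phys. \textbf{98}, 145 (1985); J. Bricmont and A. Kupiainen, Commun. Math. Phys. \textbf{116}, 539 (1988).
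\bibitem{DZ} J. Ding and Z. Zhuang, Long Range Order for Random Field Ising and Potts Models, arXiv:2110.04531.
\bibitem{DLX} J. Ding, Y. Liu, and A. Xia, Long Range Order for Three-Dimensional Random Field Ising Model throughout the Entire Low Temperature Regime, arXiv:2209.13998.
\bibitem{Dob} R. L. Dobrushin, Funct. Anal. Appl. \textbf{2}, 302 (1968).
\bibitem{JL} J. Jiang and S. Lang, Phase Transition in the Antiferromagnetic Ising Model with External Field, arXiv:2610.05184.
\bibitem{CZLZ} Y. Chen, J. Zhou, R. Liu, and H.-J. Zhou, The Stability of Long-Range Order in Disordered Systems: A Generalized Ding--Zhuang Argument, arXiv:2507.11445.
\bibitem{KRZ} F. Krzakala, F. Ricci-Tersenghi, and L. Zdeborov\'a, Elusive Spin-Glass Phase in the Random Field Ising Model, Phys. Rev. Lett. \textbf{104}, 207208 (2010).
\bibitem{Cha} S. Chatterjee, Absence of Replica Symmetry Breaking in the Random Field Ising Model, Commun. Math. Phys. \textbf{337}, 93 (2015).
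\bibitem{IU} C. Itoi and Y. Utsunomiya, Absence of Replica Symmetry Breaking in Disordered FKG-Ising Models under Uniform Field, arXiv:1910.03776.
\bibitem{PVF} V. V. Prudnikov, A. N. Vakilov, and E. L. Filikanov, Study of the Low-Temperature Behavior of a Disordered Antiferromagnet with Random Fields by the Parallel-Tempering Method, arXiv:0802.0072.
\bibitem{PB} V. V. Prudnikov and V. N. Borodikhin, J. Exp. Theor. Phys. \textbf{101}, 294 (2005).
\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. \textbf{22}, 89 (1971).
\bibitem{GM} G. R. Grimmett and J. M. Marstrand, The Supercritical Phase of Percolation Is Well Behaved, Proc. R. Soc. Lond. A \textbf{430}, 439 (1990). For the finite-volume form, presented for bond percolation, see G. Grimmett, \emph{Percolation}, 2nd ed. (Springer, 1999), Sec.~7.4.
\bibitem{CR} M. Campanino and L. Russo, An Upper Bound on the Critical Percolation Probability for the Three-Dimensional Cubic Lattice, Ann. Probab. \textbf{13}, 478 (1985).
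\bibitem{Bod} T. Bodineau, The Wulff Construction in Three and More Dimensions, Commun. Math. Phys. \textbf{207}, 197 (1999).
\bibitem{FFS} D. S. Fisher, J. Fr\"ohlich, and T. Spencer, The Ising Model in a Random Magnetic Field, J. Stat. Phys. \textbf{34}, 863 (1984).
\bibitem{McD} C. McDiarmid, On the Method of Bounded Differences, in \emph{Surveys in Combinatorics} (Cambridge Univ. Press, 1989), p.~148.
\bibitem{SS} M. Schwartz and A. Soffer, Phys. Rev. Lett. \textbf{55}, 2499 (1985).
\bibitem{FM} N. G. Fytas and V. Mart\'{\i}n-Mayor, Universality in the Three-Dimensional Random-Field Ising Model, Phys. Rev. Lett. \textbf{110}, 227201 (2013).
\end{thebibliography}
\end{document}
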